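\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem*{mainTheorem}{Main Theorem}
\newtheorem*{coA}{Corollary 1}
\newtheorem*{coB}{Corollary 2}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[Newhouse phenomenon in degree 2]{A short proof of the Newhouse phenomenon for quadratic automorphisms of $\mathbb{C}^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Biebler: some quadratic polynomial automorphism of $\C^3$ has a hyperbolic set whose stable and unstable laminations remain tangent after any small holomorphic perturbation. We also recover its consequences on homoclinic tangencies and infinitely many sinks in every degree $d\ge2$. The proof rests on one graph transform in the space of tangent lines, applied to a fold which is computed by rescaling.
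\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Newhouse \cite{Ne} discovered that tangencies between the stable and unstable laminations of a horseshoe can occur on a whole open set of surface diffeomorphisms, and deduced the existence of maps with infinitely many sinks. Palis and Viana \cite{PV} extended this theory to higher dimensions. In the holomorphic setting, Buzzard \cite{Bu} obtained the same phenomenon for polynomial automorphisms of $\C^2$ of large, unspecified degree. More recently Avila, Lyubich and Zhang have announced that robust tangencies appear in unfoldings of dissipative quadratic tangencies in complex dimension 2 (see the account in \cite{Du2}). \medskip

From dimension 3 on, another mechanism is available: the blenders of Bonatti and D\'iaz \cite{BD1}, whose invariant manifolds are robustly tangent to suitably folded manifolds \cite{BD2}. Biebler \cite{Bi} brought blenders into holomorphic dynamics and used them to get robust tangencies in $\C^3$ in degree 2. Complex blenders were also constructed by Dujardin \cite{Du1} and Taflin \cite{Ta}. For real diffeomorphisms, Barrientos and Raibekas \cite{BR1,BR2} produced tangencies from a blender for the map induced on a Grassmannian bundle.

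\subsection{Results and outline}

Let $\Aut(\C^3)$ be the group of holomorphic automorphisms of $\C^3$, with the topology of locally uniform convergence, and let $\Aut_d(\C^3)$ be the subset of polynomial automorphisms of degree at most $d$. We give new proofs of the following three results of \cite{Bi}.

\begin{mainTheorem}
There are a polynomial automorphism $f$ of $\C^3$ of degree $2$ and a neighborhood of $f$ in $\Aut(\C^3)$ with the following property. Every $g$ in this neighborhood has a transitive hyperbolic set $\Lambda_g$, the continuation of $\Lambda_f$, one of whose unstable manifolds is tangent to one of its stable manifolds.
\end{mainTheorem}

\begin{coA}
For every $d\ge2$, the maps with a homoclinic tangency of a saddle periodic point are dense in a nonempty open subset of $\Aut_d(\C^3)$.
\end{coA}

\begin{coB}
For every $d\ge2$, the maps with infinitely many sinks are dense in a nonempty open subset of $\Aut_d(\C^3)$.
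\end{coB}

Here is the idea of the proof. Let $p_c(x)=x^2+c$ with $c$ close to $-2$, and let $\alpha_c$ be the fixed point of $p_c$ close to $-1$. For a constant $\mu$ close to $i$ we set
\begin{equation}\label{map}
f_{c,\sigma,b}(x,y,z)=\big(p_c(x)+\sigma z(x-\alpha_c)+by,\ bx,\ \mu z+x/6\big).
\end{equation}
When $b\ne0$ this is an automorphism of degree 2: one recovers $x$, then $z$, then $y$ from the image. We describe a point $(x,y,z)$ together with a tangent line $\C\cdot(1,u_2,u_3)$ by the two groups of coordinates
\begin{equation}\label{coord}
a=(x,z),\qquad t=(y,u_2,u_3).
\end{equation}
For automorphisms close to $f_{c,0,0}$, we show that every almost constant graph $a=\gamma(t)$ in a fixed region contains a tangent line to an unstable manifold of a horseshoe. On the other hand, for suitable $c$, a stable manifold of this horseshoe contains a very sharp fold, which looks like $x^2=\mathrm{const}\cdot\sigma z$. Its tangent lines of bounded slope are all based near its tip, so they form an almost constant graph. These two facts give the tangency. \medskip

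Several ingredients are borrowed. Up to normalization, the family \eqref{map} is Biebler's. So are the preperiodic critical point, the covering by four quadrants and the generic choice of $\mu$. The idea of viewing a folded manifold as a disk which meets a blender in the bundle of tangent lines is due to Barrientos and Raibekas \cite{BR2}, who apply it to locally affine real models. Our contribution is to carry this idea out directly in the family \eqref{map}, which removes the three long steps of \cite{Bi}.
\begin{enumerate}
\item The covering property comes from a choice of signs in four square roots (Lemma \ref{ifs}). This replaces the estimates on high iterates in \cite[\S2]{Bi}.
\item No folded surface is ever iterated, so the control of ramified coverings and of the size of their folds in \cite[\S4]{Bi} is not needed. The graph transform which proves the blender property (Proposition \ref{blender}) already gives the tangency.
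\item The fold is in good position as soon as it is created (Proposition \ref{fold}). There is no initial tangency to construct and to straighten as in \cite[\S5]{Bi}.
\end{enumerate}
We use no result from \cite{Bi} or from the theory of blenders. \medskip

The parameters are chosen in Section 2. Section 3 contains the horseshoe and its blender property, and Section 4 the fold. The Main Theorem and Corollary 1 are deduced in Section 5. Appendix A, which the Main Theorem does not use, proves Corollary 2.

\section{Preliminaries}

We use the maximum norm on $\C^n$ and write $\Delta_r=\{|x|\le r\}\subset\C$. Closeness of holomorphic maps refers to locally uniform convergence. By the Cauchy estimates it implies closeness of the derivatives. We shall use Rouch\'e's theorem in several variables (see \cite[\S10]{Ch}) in the following form.

\begin{itemize}
\item[(R)] \emph{Let $P$ be an isolated zero of a holomorphic map $\Phi$ from an open subset of $\C^n$ to $\C^n$. If holomorphic maps $\Phi_j$ tend to $\Phi$ uniformly near $P$, then for large $j$ they have zeros $P_j$ with $P_j\to P$.}
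\end{itemize}

\subsection{Choice of inverse branches}

Let $\mathcal A$ be the set formed by the five sequences of signs $o=(-1,-1,-1,-1)$ and $(e_1,e_2,-e_1,-e_2)$, where $e_1,e_2=\pm1$. We call them \emph{letters}. Put
$$I=\big[-2\cos\tfrac{\pi}{16},\,2\cos\tfrac{\pi}{16}\big],\qquad Q=\{z\in\C:\ |\operatorname{Re}z|\le1,\ |\operatorname{Im}z|\le1\}.$$
For $w=(e_1,\dots,e_4)\in\mathcal A$, $x$ near $I$ and $c$ near $-2$, let $x_0=x$ and $x_j=e_j\sqrt{x_{j-1}-c}$, with the principal square root. We define
$$h_w(x)=x_4,\qquad v_w(x)=\tfrac16\,(x_1+\mu x_2+\mu^2x_3+\mu^3x_4).$$
The $h_w$ are distinct inverse branches of $p_c^4$, so their images are disjoint, and
\begin{equation}\label{fourth}
f_{c,0,0}^4(h_w(x),y,z)=(x,\,0,\,\mu^4z+v_w(x)).
\end{equation}
In the coordinates $a=(x,z)$, the corresponding inverse branch is
$$\chi_w(x,z)=\big(h_w(x),\ \mu^{-4}(z-v_w(x))\big).$$

\begin{lemma}\label{ifs}
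Let $D$ and $D'$ be the closed $\delta$- and $2\delta$-neighborhoods of $I$ in $\C$, and let $K=D\times Q$. If $\delta$ is small, then for all $(c,\mu)$ close to $(-2,i)$:
\begin{enumerate}
\item for every $w\in\mathcal A$ we have $h_w(D')\subset\inte D$, and $|h_w'|<\frac13$ and $1+|v_w'|<2|\mu|^4$ on $D'$;
\item every point of $K$ is sent into $\inte K$ by some $\chi_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take first $(c,\mu)=(-2,i)$ and $x\in I$. Write $x_j=2\cos\theta_j$ with $0<\theta_j<\pi$. Then $\theta_j=\theta_{j-1}/2$ if $e_j=1$, and $\theta_j=\pi-\theta_{j-1}/2>\pi/2$ if $e_j=-1$. One of $e_1,e_3$ is negative, so $\theta_3>\pi/8$. As $|x_4|=2\cos(\theta_3/2)$, we get $h_w(I)\subset I$. Since $\sin\theta_0\ge\sin\frac\pi{16}>\frac3{16}$,
$$\Big|\frac{dx_j}{dx}\Big|=2^{-j}\,\frac{\sin\theta_j}{\sin\theta_0}<2^{-j}\cdot\frac{16}3 .$$
Hence $|h_w'|<\frac13$ and $|v_w'|<\frac56$.

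We have $6v_w=(x_1-x_3)+i(x_2-x_4)$. For $w=(e_1,e_2,-e_1,-e_2)$, both $e_1\operatorname{Re}v_w$ and $e_2\operatorname{Im}v_w$ therefore lie in $(0,1)$. Thus $\mu^{-4}(z-v_w(x))\in\inte Q$ for all $z$ in the closed quarter of $Q$ where $e_1\operatorname{Re}z\ge0$ and $e_2\operatorname{Im}z\ge0$.

By compactness, this inclusion and the bounds on the derivatives hold for all $x\in D'$ if $\delta$ is small. Then $h_w(D')$ lies within $2\delta/3$ of $I$, hence in $\inte D$. By compactness again, all this persists for $(c,\mu)$ close to $(-2,i)$.
\end{proof}

We fix $\delta$, and open disks $\mathcal C$ and $\mathcal N$ centered at $-2$ and $i$ such that the lemma holds on $\mathcal C\times\mathcal N$. We take $\mathcal C$ so small that $\alpha_c\in\inte D$ and $|\alpha_c|>\frac34$ on $\mathcal C$. Note that $h_o(\alpha_c)=\alpha_c$.

\subsection{Choice of the parameters $c_0$ and $\mu$}\label{param}

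Let $c_1\in\mathcal C$ be a point of the boundary of the Mandelbrot set, for instance $c_1=-2$. The functions $c\mapsto p_c^n(0)/\alpha_c$ are bounded at $c_1$ and tend to infinity at parameters arbitrarily close to $c_1$. So they are normal in no neighborhood of $c_1$, and by Montel's theorem they cannot omit both values $\pm1$ there. As $p_c(\pm\alpha_c)=\alpha_c$, we can fix $c_0\in\mathcal C$, as close to $c_1$ as we wish, and a positive multiple $k$ of $4$ such that
$$p_{c_0}^k(0)=\alpha_{c_0}.$$
We write $p=p_{c_0}$ and $\alpha=\alpha_{c_0}$. Since $\alpha\neq0$, the critical point $0$ is not periodic, and therefore
\begin{equation}\label{nondeg}
(p^k)''(0)=2\,(p^{k-1})'(c_0)\ne0 .
\end{equation}

The first coordinate of $f^k_{c,\sigma,0}(x,y,z)$ does not depend on $y$. We write it as $\alpha_c+H_{c,\sigma}(x,z)$, so that $H_{c,0}=p_c^k(x)-\alpha_c$. For $\sigma=0$, the third coordinate of the $j$-th iterate is $\mu^jz$ plus a function of $x$. Differentiating with respect to $\sigma$ at $\sigma=0$, we obtain, locally uniformly in $(c,x,z)$,
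\begin{equation}\label{expansion}
H_{c,\sigma}(x,z)=H_{c,\sigma}(x,0)+\sigma zA_c(x)+O(\sigma^2),
\end{equation}
where
$$A_c(x)=\sum_{j=0}^{k-1}\mu^j\,\big(p_c^j(x)-\alpha_c\big)\,(p_c^{k-1-j})'\big(p_c^{j+1}(x)\big).$$
Put $A=A_{c_0}$. The number $A(0)$ is a polynomial in $\mu$, whose constant term $-\alpha\,(p^{k-1})'(c_0)$ is not zero. We fix $\mu\in\mathcal N$ such that
\begin{equation}\label{mu}
|\mu|<1\qquad\text{and}\qquad A(0)\ne0 .
\end{equation}
From now on $h_w,v_w,\chi_w$ refer to $(c_0,\mu)$, and we set $F=f_{c_0,0,0}$.

\section{Construction of a blender}

In this section $g$ belongs to a small neighborhood $\mathcal V$ of $F$ in the space of holomorphic self-maps of $\C^3$, and $G=g^4$. We shall reduce $\mathcal V$ finitely many times.

\subsection{The horseshoe}\label{horse}

We use the classical cross form of a map, which goes back to Shilnikov \cite{Sh}. Write the points of $\C^3$ as $(x,s)$ with $s=(y,z)$, and put
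$$B=D\times\Delta_R^2,\qquad \|(x,s)\|_R=\max(R|x|,\|s\|).$$
Since $|\mu|<1$, for all large $R>2$ the maps
\begin{equation}\label{model}
(x,s)\mapsto(h_w(x),\,0,\,\mu^4z+v_w(x))
\end{equation}
send the convex set $B$ into its interior, their differentials have norm less than $1$ for $\|\cdot\|_R$, and $F^k(\{0\}\times\Delta_R^2)\subset\inte B$. We fix such an $R$.

By \eqref{fourth}, the first coordinate of $G(h_w(x),s)$ is $x$ plus a function which is $C^1$-small on $D'\times\Delta_R^2$. By the contraction principle, for every $(x,s)\in B$ there are a unique $X_w(x,s)\in h_w(D')$ and a unique $Y_w(x,s)\in\C^2$ such that
$$G\big(X_w(x,s),\,s\big)=\big(x,\,Y_w(x,s)\big).$$
The map $(X_w,Y_w)$ is holomorphic and $C^1$-close to \eqref{model}. It is thus a $\kappa$-contraction of $B$ into its interior, with $\kappa<1$ independent of $g$ and $w$.

Consider the five disjoint compact sets $B_w=(h_w(D')\times\Delta_R^2)\cap G^{-1}(B)$. For points $P_n=(x_n,s_n)$ of $B$, the conditions $P_n\in B_{w_n}$ and $G(P_n)=P_{n+1}$ amount to
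\begin{equation}\label{orbit}
(x_n,s_{n+1})=(X_{w_n},Y_{w_n})(x_{n+1},s_n).
\end{equation}
Let the indices of the points run over an interval of $\mathbb Z$. Prescribe the letters $w_n$, the value of $s$ at the left end and the value of $x$ at the right end, when these ends exist. Then \eqref{orbit} is the fixed point equation of a $\kappa$-contraction on sequences in $B$, for the supremum norm. So it has exactly one solution. This solution is a uniform limit of iterates. Hence it is holomorphic in the prescribed values, continuous in $g$, and holomorphic along holomorphic families of maps $g$. In particular:
\begin{itemize}
\item the points whose forward $G$-orbit stays in $B_o$ form a graph $x=S_g(s)$ over $\Delta_R^2$;
\item for every past $\omega=(w_n)_{n<0}$, the endpoints $P_0$ of the solutions $(P_n)_{n\le0}$ form a graph $W^u_\omega=\{s=Y_\omega(x)\}$ over $D$.
\end{itemize}
The map $f_{c,\sigma,0}$ preserves the plane $x=\alpha_c$, and $\alpha$ is interior to $h_o(D')$. Therefore
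\begin{equation}\label{plane}
S_g\equiv\alpha_c\quad\text{when } g=f_{c,\sigma,0}\text{ and }(c,\sigma)\text{ is close to }(c_0,0).
\end{equation}

Define the cones $C^u=\{\|\dot s\|\le R|\dot x|\}$ and $C^s=\{\|\dot s\|\ge R|\dot x|\}$.

\begin{lemma}\label{hyp}
Let $g\in\mathcal V$ be an automorphism.
\begin{enumerate}
\item The set $\mathcal H_g=\bigcap_{n\in\mathbb Z}G^n(\bigcup_wB_w)$ is hyperbolic for $G$, which acts on it as the full shift on $\mathcal A$.
\item The graph of $S_g$ is a local stable manifold of the fixed point $q_g\in B_o$ of $G$. Each $W^u_\omega$ is a local unstable manifold of $\mathcal H_g$.
\item The tangent line to $W^u_\omega$ at a point $P$ is the only line at $P$ whose images by $DG^{-n}$, $n\ge0$, all lie in $C^u$.
\item Two points with the same $s$ and the same next $n$ letters are $O(\kappa^n)$-close. So are two points with the same $x$ and the same previous $n$ letters.
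\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\dot x,\dot s)$ be a tangent vector at a point of $B_w$, or the difference of two points of $B_w$. Let $(\dot x',\dot s')$ be the corresponding vector after applying $G$. The contraction property reads
$$\max(R|\dot x|,\|\dot s'\|)\le\kappa\max(R|\dot x'|,\|\dot s\|).$$
If $(\dot x,\dot s)$ is a nonzero vector of $C^u$, the maximum on the right must be $R|\dot x'|$. So $G$ maps $C^u$ strictly into itself and expands it by at least $1/\kappa$. Symmetrically, $G^{-1}$ does the same to $C^s$.

Since $B$ is bounded, (4) follows. These invariant expanded cones make $\mathcal H_g$ hyperbolic, by the cone criterion \cite[Corollary 6.4.8]{KH}. The itinerary map from the compact set $\mathcal H_g$ to $\mathcal A^{\mathbb Z}$ is continuous, and it is bijective by unique solvability of \eqref{orbit}. This gives (1).

The difference of two distinct orbits with the same past is bounded at negative times, so it is never in $C^s$ at those times. It thus stays in $C^u$ and decays exponentially in the past. The symmetric statement holds for orbits with the same future, and (2) follows. Passing to the limit, the tangent lines to $W^u_\omega$ have the property in (3). If two lines at $P$ have this property, span them by vectors with $\dot x=1$. Both vectors tend to $0$ under $DG^{-n}$, while their difference lies in $C^s$. So they are equal.
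\end{proof}

\subsection{Blender property for tangent lines}

We now use the coordinates $(a,t)$ of \eqref{coord}, with $t$ in $T=\Delta_2^3$. Let $\widehat G$ be the map $(P,\ell)\mapsto(G(P),DG(P)\ell)$ induced by $G$ on tangent lines.

\begin{prop}\label{blender}
There is $\eta>0$ such that, after reducing $\mathcal V$, the following holds for every automorphism $g\in\mathcal V$. If $\gamma:T\to\inte K$ is $\eta$-Lipschitz, then its graph $\{(\gamma(t),t):t\in T\}$ contains a pair $(P,T_PW^u_\omega)$, for some past $\omega$ and some $P\in W^u_\omega$.
\end{prop}

\begin{proof}
The set $K'=D'\times\Delta_2$ is a convex compact neighborhood of $K$. By Lemma \ref{ifs}(1), each $\chi_w$ is $2$-Lipschitz on it. By Lemma \ref{ifs}(2) and the Lebesgue number lemma, there is $\rho>0$ such that every closed ball of radius $\rho$ centered in $K$ lies in $K'$ and is sent into $\inte K$ by some $\chi_w$.

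For $(a,t)\in K'\times T$, write
$$\widehat G(\chi_w(a),t)=\big(a+E_w(a,t),\ \Theta_w(a,t)\big).$$
For $g=F$, formula \eqref{fourth} shows that this is well defined, with
$$E_w=0,\qquad \Theta_w(a,t)=\big(0,\ 0,\ \mu^4h_w'(x)\,u_3+v_w'(x)\big).$$
As $|h'_w|<\frac13$ and $|v_w'|<1$, there is a constant $L$ such that
\begin{equation}\label{theta}
\|\Theta_w\|<2,\qquad\|\partial_t\Theta_w\|<\tfrac13,\qquad\|\partial_a\Theta_w\|<L\qquad\text{on }K'\times T.
\end{equation}
Fix $\eta>0$ with $3\eta\le\rho$ and $(L+1)\eta\le\frac1{10}$. Reduce $\mathcal V$ so that for all $g\in\mathcal V$, \eqref{theta} holds and both $E_w$ and $DE_w$ are bounded by $\eta/10$.

Given $\gamma$, let $O$ be the closed ball of radius $\rho$ around $\gamma(0)$, and choose $w$ with $\chi_w(O)\subset\inte K$. The point $\widehat G(\chi_w(a),t)$ lies on the graph of $\gamma$ if and only if
$$a=\gamma(\Theta_w(a,t))-E_w(a,t).$$
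On $O\times T$ the right-hand side stays within $2\eta+\eta/10\le\rho$ of $\gamma(0)$. It is $\frac1{10}$-Lipschitz in $a$ and $(\frac13+\frac1{10})\eta$-Lipschitz in $t$. So the equation has a unique solution $a(t)\in O$, with Lipschitz constant at most $\frac{10}9\cdot\frac{13}{30}\,\eta<\eta/2$. Then $\gamma_1(t)=\chi_w(a(t))$ is again an $\eta$-Lipschitz map from $T$ to $\inte K$, and $\widehat G$ sends its graph into the graph of $\gamma$.

Repeating this step, we get letters $w_{-1},w_{-2},\dots$ and graphs $\Gamma_n$, where $\Gamma_0$ is the graph of $\gamma$ and $\widehat G(\Gamma_n)\subset\Gamma_{n-1}$. Since $R>2$, the lines in all these graphs lie in $C^u$ and are based in $B$. For $n\ge1$, those of $\Gamma_n$ are therefore based in $B_{w_{-n}}$. The nonempty compact sets $\widehat G^n(\Gamma_n)$ decrease, so they have a common element $(P,\ell)\in\Gamma_0$. Then $P\in W^u_\omega$ for $\omega=(w_n)_{n<0}$, and $\ell=T_PW^u_\omega$ by Lemma \ref{hyp}(3).
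\end{proof}

\section{Initial fold}

By the choice of $R$, after reducing $\mathcal V$ there is $\varepsilon>0$ such that $g^k$ sends $\Omega=\Delta_\varepsilon\times\Delta_R^2$ into $\inte B$ for all $g\in\mathcal V$. For $P\in\Omega$ we set
$$H_g(P)=x'-S_g(s'),\qquad\text{where }(x',s')=g^k(P).$$
This function depends continuously on $g$. By \eqref{plane}, it equals $H_{c,\sigma}$ when $g=f_{c,\sigma,0}$. If $g$ is an automorphism, then $\{H_g=0\}$ is a piece of the stable manifold $W^s(q_g)$, because $g^k$ is an iterate of $G$. The lines tangent to this piece are given by
\begin{equation}\label{tangent}
H_g(P)=0,\qquad DH_g(P)\cdot(1,u_2,u_3)=0 .
\end{equation}

\begin{prop}\label{fold}
For every small $\sigma\ne0$ there are a parameter $c_\sigma$ and an open neighborhood $\mathcal U\subset\mathcal V$ of $f_{c_\sigma,\sigma,0}$ with the following property. For every $g\in\mathcal U$, the set of solutions of \eqref{tangent} contains the graph of an $\eta$-Lipschitz map $\gamma_g:T\to\inte K$. Moreover, if $\sigma$ and then $\mathcal U$ are small enough, all $g\in\mathcal U$ are as close to $F$, and all $\gamma_g$ as close to $0$, as we wish.
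\end{prop}

\begin{proof}
We first place the tip of the fold at height $z=0$, by solving
\begin{equation}\label{tip}
H_{c,\sigma}(x,0)=\partial_xH_{c,\sigma}(x,0)=0
\end{equation}
for $(c,x)$. When $\sigma=0$, the solution $(c_0,0)$ is isolated. Indeed, near this point the second equation forces $x=0$ by \eqref{nondeg}, and the function $p_c^k(0)-\alpha_c$ is not identically zero on $\mathcal C$, since it equals $3$ at $c=-2$. By (R), the system \eqref{tip} has solutions $(c_\sigma,\xi_\sigma)$ which tend to $(c_0,0)$ as $\sigma\to0$.

Let $H=H_{c_\sigma,\sigma}$ and substitute $x=\xi_\sigma+\sigma\zeta$. By \eqref{tip} and Taylor's formula,
$$H(x,0)=O(\sigma^2),\qquad \partial_xH(x,0)=\sigma\,(p^k)''(0)\,\zeta+o(\sigma).$$
For $g=f_{c_\sigma,\sigma,0}$, the equations \eqref{tangent} are $H=0$ and $\partial_xH+u_3\,\partial_zH=0$. Divide them by $\sigma$. By \eqref{expansion}, as $\sigma\to0$ they converge locally uniformly in $(\zeta,z,t)$ to the linear system
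$$A(0)\,z=0,\qquad (p^k)''(0)\,\zeta+A'(0)\,z+A(0)\,u_3=0 .$$
By \eqref{nondeg} and \eqref{mu}, this system is invertible in $(\zeta,z)$. Its solution is $z=0$, $\zeta=-A(0)u_3/(p^k)''(0)$. We apply the implicit function theorem over the compact set $T$. For small $\sigma\ne0$, it gives a solution $(\zeta_\sigma(t),z_\sigma(t))$ of the rescaled equations, along which their Jacobian in $(\zeta,z)$ is invertible, and which tends to the linear solution in $C^1(T)$. In the original coordinates,
$$\gamma_\sigma(t)=\big(\xi_\sigma+\sigma\zeta_\sigma(t),\ z_\sigma(t)\big)\longrightarrow0\quad\text{in }C^1(T).$$

Since $0\in\inte K$, for all small $\sigma\neq0$ we have $\gamma_\sigma(T)\subset\inte K$, $\|D\gamma_\sigma\|<\eta$ and $f_{c_\sigma,\sigma,0}\in\inte\mathcal V$, and the base points of the graph of $\gamma_\sigma$ lie in $\inte\Omega$. Fix such a $\sigma$. The Jacobian of \eqref{tangent} in $(x,z)$ is invertible along this graph. A second application of the implicit function theorem gives, for every $g$ close to $f_{c_\sigma,\sigma,0}$, a solution $\gamma_g$ which is $C^1$-close to $\gamma_\sigma$. It has the required properties.
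\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of the Main Theorem]
Take $\sigma$ and $\mathcal U$ as in Proposition \ref{fold}. For small $b\ne0$, the quadratic automorphism $f=f_{c_\sigma,\sigma,b}$ belongs to the open set $\mathcal U$. Let $g\in\mathcal U$ be any automorphism. By Lemma \ref{hyp}, the set $\Lambda_g=\bigcup_{j=0}^3g^j(\mathcal H_g)$ is compact, invariant, transitive and hyperbolic for $g$, and its points move continuously with $g$. By Proposition \ref{fold}, the graph of $\gamma_g$ consists of lines tangent to $W^s(q_g)$. By Proposition \ref{blender}, one of them is the tangent line to some $W^u_\omega$ at the same point. This is the required tangency.
\end{proof}

For the corollaries, fix an automorphism $g\in\mathcal U$, and let $P=(x_P,s_P)\in W^u_\omega$ be the point of tangency just found. We only use the perturbations $g_\lambda=g+(\lambda,0,0)$, which preserve the degree. Put
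$$\varphi_\omega(\lambda,x)=H_{g_\lambda}(x,Y_\omega(x)),$$
where $Y_\omega$ is computed for $g_\lambda$. The tangencies between $W^u_\omega$ and $\{H_{g_\lambda}=0\}$ are the solutions of
\begin{equation}\label{unfold}
\varphi_\omega=\partial_x\varphi_\omega=0 .
\end{equation}

\begin{lemma}\label{isolated}
If $\sigma$ and $\mathcal U$ are small enough, then for every automorphism $g\in\mathcal U$ the solution $(0,x_P)$ of \eqref{unfold} is isolated.
\end{lemma}

\begin{proof}
As $g$ tends to $F$, the function $\varphi_\omega$ tends to $p^k_{c_0+\lambda}(x)-\alpha_{c_0+\lambda}$ on a fixed neighborhood of $0\in\C^2$, uniformly in $\omega$. The limit system is \eqref{tip} with $\sigma=0$ and $c=c_0+\lambda$. It has no solution on the boundary of some small ball centered at $0$. So the same holds for \eqref{unfold}, for all $\omega$ and all $g$ close to $F$. The solutions in this ball then form a compact analytic subset of $\C^2$, that is, a finite set. By the last assertion of Proposition \ref{fold}, we may assume that this applies to every $g\in\mathcal U$ and that $(0,x_P)$ lies in the ball.
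\end{proof}

\begin{proof}[Proof of Corollary 1]
Let $\omega_n$ be the past obtained from $\omega$ by keeping $w_{-n},\dots,w_{-1}$ and replacing all earlier letters by $o$. For the map $g_\lambda$ we have $W^u_{\omega_n}\subset W^u(q_{g_\lambda})$, and $\varphi_{\omega_n}\to\varphi_\omega$ by Lemma \ref{hyp}(4). By Lemma \ref{isolated} and (R), there are $\lambda_n\to0$ such that the saddle $q_{g_{\lambda_n}}$ has a homoclinic tangency. So the open set $\mathcal U\cap\Aut_d(\C^3)$, which contains $f$, has the required property.
\end{proof}

One may also require the degree to be exactly $d$ in both corollaries. Indeed, adding a small multiple of $x^d$ to the first coordinate of $f$ gives an automorphism of degree $d$ in $\mathcal U$.

\appendix

\section{From tangencies to sinks}

As in \cite{Ne,Ga,Bi}, we look for periodic orbits which pass once near the tangency and spend most of their time where areas are contracted. Thanks to (R), we need not know that the tangency is quadratic or that it unfolds with nonzero speed. Persistence of isolated intersections is applied to tangencies in a similar way in \cite{DL}.

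\subsection{A branch which contracts areas}

We refine the choices of Subsection \ref{param}, using three classical facts (see \cite[Chapter 4]{Mc} and \cite{Mi}). Parameters $c$ for which $p_c$ has an indifferent cycle form a dense subset of the boundary of the Mandelbrot set. If $0$ is strictly preperiodic, all cycles of $p_c$ in $\C$ are repelling. The iterated preimages of any point of the Julia set are dense in it.

Fix $r<1$ such that $\mathcal N$ meets $\{|\mu|<r\}$. Take for $c_1\in\mathcal C$ a parameter with an indifferent cycle, of period $m$. If $c_0$ is close enough to $c_1$, then $p^m$ has a fixed point $\beta$ with $|(p^m)'(\beta)|<\min(r^{-m},\frac32)$. This point is repelling, and $\beta\ne\alpha$ because $|p'(\alpha)|>\frac32$. We choose $\mu$ as in \eqref{mu} with $|\mu|<r$, so that $|\mu^m(p^m)'(\beta)|<1$.

\begin{lemma}\label{star}
There is an inverse branch $h_*$ of some iterate $p^N$ such that $h_*(D')\subset\inte D$ and $2|\mu|^N<|h_*'|<\frac13$ on $D'$.
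\end{lemma}

\begin{proof}
Let $w\ne o$, and let $\beta'\ne\alpha$ be the fixed point of the contraction $h_w$. The only periodic point in the critical orbit is $\alpha$. So the iterated preimages of $\beta$, and those of $\beta'$, are given by local inverse branches. Both sets of preimages are dense in the Julia set, which contains $\beta$ and $\alpha\in\inte D$.

Choose a branch $\psi_1$ which sends a closed disk $U$ centered at $\beta$ into $\inte D$. Shrink $U$ so that the branch $\psi$ of $p^{-m}$ fixing $\beta$ satisfies $|\mu|^m<|\psi'|<1$ on $U$. Choose a branch $\psi_2$ which sends a neighborhood of $\beta'$ into $U$, and an integer $j$ such that $h_w^j(D')$ lies in this neighborhood. Then $h_*=\psi_1\circ\psi^n\circ\psi_2\circ h_w^j$ works for large $n$, since $N=mn+\mathrm{const}$.
\end{proof}

As in \eqref{fourth}, we have $F^N(h_*(x),y,z)=(x,0,\mu^Nz+v_*(x))$ for some holomorphic function $v_*$. The only nonzero $2\times2$ minor of $DF^N$ at this point is $\mu^N/h_*'(x)$. Before choosing $\sigma$, we take $R$ large enough and $\mathcal V$ small enough for two more properties to hold. First, the $\kappa$-contraction $(X_w,Y_w)$ of Subsection \ref{horse} is also defined for the new letter $w=*$, with $g^N$ in place of $G$. Second,
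\begin{equation}\label{area}
\|{\wedge^2}Dg^N\|<\tfrac12\quad\text{on }h_*(D')\times\Delta_R^2,\quad\text{for all }g\in\mathcal V.
\end{equation}
We can then solve \eqref{orbit} for words containing $*$, since this did not use the disjointness of the sets $B_w$.

\subsection{Creation of sinks}

\begin{proof}[Proof of Corollary 2]
We keep $g$, $g_\lambda$, $\omega$ and $P$ as in Section 5. Consider the finite word made of $n$ letters $o$, followed by $n^2$ letters $*$, followed by $w_{-n},\dots,w_{-1}$. It accounts for $N_n=8n+Nn^2$ iterates. Solving \eqref{orbit} for this word and for the map $g_\lambda$ gives a map $(X_n,Y_n):B\to B$, holomorphic in $(\lambda,x,s)$, such that
$$g_\lambda^{N_n}\big(X_n(x,s),s\big)=\big(x,Y_n(x,s)\big).$$
By Lemma \ref{hyp}(4), $X_n(x,s)\to S_{g_\lambda}(s)$ and $Y_n(x,s)\to Y_\omega(x)$ uniformly. Differentiating the identity shows that $\partial_xX_n\ne0$ and that
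$$M_n(x,s):=\partial_xX_n\cdot Dg_\lambda^{N_n}(X_n,s)=
\begin{pmatrix}1&-\partial_sX_n\\ \partial_xY_n&\ \partial_xX_n\,\partial_sY_n-\partial_xY_n\,\partial_sX_n\end{pmatrix}.$$
Hence $M_n$ converges locally uniformly on $\inte B$ to the product of the column $(1,Y_\omega'(x))$ by the row $(1,-DS_{g_\lambda}(s))$.

Write $(x',s')=g_\lambda^k(x,s)$, and consider the following four scalar equations in $(\lambda,x,s)\in\C^4$, near $(0,P)$:
\begin{equation}\label{sink}
x'=X_n(x,s'),\qquad s=Y_n(x,s'),\qquad \operatorname{tr}\big(M_n(x,s')\,Dg_\lambda^k(x,s)\big)=0 .
\end{equation}
As $n\to\infty$ they converge to
$$H_{g_\lambda}(x,s)=0,\qquad s=Y_\omega(x),\qquad DH_{g_\lambda}(x,s)\cdot(1,Y'_\omega(x))=0 .$$
By Lemma \ref{isolated}, $(0,P)$ is an isolated solution of this last system. By (R), the system \eqref{sink} has solutions $(\lambda_n,P_n)\to(0,P)$.

The first two conditions in \eqref{sink} say that $P_n$ is fixed by $g_{\lambda_n}^{k+N_n}$. The third says that the differential $\Pi_n$ of this map at $P_n$ has trace zero. By \eqref{area}, there is a constant $C$ such that $\|{\wedge^2}\Pi_n\|\le C^{2n+1}2^{-n^2}$, which tends to $0$. If $\nu_1,\nu_2,\nu_3$ are the eigenvalues of $\Pi_n$, in any order, then
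$$|\nu_1|^2=|\nu_1\nu_2+\nu_1\nu_3|\le2\,\|{\wedge^2}\Pi_n\|.$$
So $P_n$ is a sink for large $n$.

The point $P\in W^s(q_g)$ lies on no attracting cycle of $g$. Given $j$ attracting cycles of $g$, their continuations therefore avoid $P_n$ for large $n$, and $g_{\lambda_n}$ has at least $j+1$ attracting cycles. This applies to every automorphism in $\mathcal U$. By induction on $j$, the parameters $\lambda$ for which $g_\lambda$ has at least $j$ sinks form an open and dense subset of the open set $\{\lambda\in\C:g_\lambda\in\mathcal U\}$. By Baire's theorem, $g_\lambda$ has infinitely many sinks for a residual set of these parameters. Such maps are thus dense in $\mathcal U\cap\Aut_d(\C^3)$.
\end{proof}

\end{document}
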